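\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bt}{\mathbf{t}}

\title{Convergence Guarantees of Belief Propagation for LDPC Codes:\\ The Exchange of Limits Below the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Density evolution is the standard tool for analyzing belief propagation (BP) decoding of low-density parity-check codes. It sends the block length $n$ to infinity before the number $t$ of iterations, whereas a receiver works with a fixed $n$ and iterates for as long as it can. Korada and Urbanke asked whether the two limits can be exchanged. We prove that below the BP threshold they can. The result holds for exact, unclipped BP and for every bounded-degree ensemble, including those with variables of degree two. It covers every symmetric channel whose likelihood ratio has finite moments of all orders. The number of wrong bits is $O_\p(1+n\gamma^{-t})$, simultaneously for all $t$, for a constant $\gamma>1$. On the Gaussian channel, BP reaches within $O(\log n)$ iterations a codeword that it never leaves, and its block error probability has the same limit as that of maximum likelihood decoding. The proof uses a contraction argument resembling one that Zhang and Zhou developed for mean field variational inference.
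\end{abstract}

\section{Introduction}

Belief propagation (BP) is the standard decoder for low-density parity-check (LDPC) codes \cite{Gallager}. It passes estimates of the transmitted bits along the edges of a sparse graph, at a cost per iteration that is linear in the block length $n$. Its analysis rests on density evolution \cite{RU01}. When the number $t$ of iterations is fixed, the neighborhood of a typical bit is a tree, so the bit error rate converges as $n\to\infty$ to a number given by a recursion on distributions. The noise level below which this number tends to zero with $t$ is the BP threshold. Codes are designed by optimizing that threshold \cite{RSU}.

This theory describes $\lim_t\lim_n$, and a receiver operates in the opposite order. After about $\log n$ iterations, the messages reuse the same observations many times and are far from independent. Density evolution does not prevent the few remaining errors from spreading through the whole word. The problem of showing that they do not spread is known as the \emph{exchange of limits} \cite{KU}.

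On the erasure channel the messages improve monotonically, and the problem is settled by the analysis of stopping sets \cite{LMSS,OVZ}. For other channels, Burshtein and Miller \cite{BM} used graph expansion to control message-passing decoders when the variable degrees are large. The closest work to ours is that of Korada and Urbanke \cite{KU}. They proved the exchange below the threshold for regular ensembles and several decoders with quantized or clipped messages, under conditions on the degree and the decoder. See also \cite{KRI} for clipped BP. A second line of work \cite{LTZC,JR,PTS} bounds the block error probability at a chosen number of iterations, small enough that neighborhoods are trees or nearly so. It relies on a doubly exponential decay of the error, which requires variables of degree two to be absent or specially arranged. Montanari \cite{Montanari} studied the correction of order $1/n$ that such variables make to the bit error rate. Outside the erasure channel, we know of no result that controls exact BP over an unbounded number of iterations on the standard ensembles with variables of degree two.

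These ensembles are important because the capacity-approaching designs of \cite{RSU} have many such variables, typically enough to form a giant component. They are also the hardest case. Their graphs have no useful expansion, and the error decays only exponentially in $t$. A polynomial number of errors may therefore remain when neighborhoods stop being trees.

In this paper we prove the exchange of limits below the threshold for exact BP on all bounded-degree ensembles. Let $\hat z^t$ be the output after $t$ iterations, and let $\ell(\hat z^t,0)$ be its number of wrong bits when the zero codeword is sent.

\medskip\noindent\textit{An Informal Statement of Main Result:} Below the BP threshold there is $\gamma>1$ such that, with probability as close to one as we wish,
\begin{equation}\label{eq:informal}
\ell(\hat z^t,0)\le C+Cn\gamma^{-t}\qquad\text{for all }t\ge1 .
\end{equation}

The first term in (\ref{eq:informal}) cannot be removed. It comes from short cycles of degree-two variables, which are codewords of small weight. We show that BP makes no other errors, provided no such cycle is exactly as likely as the transmitted word. On the Gaussian channel, BP is therefore asymptotically optimal for block error at every noise level below its threshold.

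Our induction over iterations resembles that of Zhang and Zhou \cite{ZZ}, who analyzed all iterations of batch coordinate ascent variational inference for community detection. They do not follow the law of the iterates. They bound the new error by an oracle term plus a multiple of the old error, with a multiplier that depends on the noise alone. One event about the noise then controls every iteration, however the iterates depend on the data. Their multiplier is governed by the operator norm of the centered adjacency matrix. No one-step norm is small in our problem, so we obtain the multiplier from an expansion along self-avoiding trees. Expansions on the computation tree go back to Wiberg \cite{Wiberg}. Cutting a branch when it closes a cycle is familiar from Weitz \cite{Weitz}, and BP on a single cycle was analyzed by Weiss \cite{Weiss}. The main new device is a weight on the size of a tree. It shows that large trees contribute almost nothing at every edge, so that only trees with $O(\log^2n)$ nodes need a probabilistic estimate.

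\paragraph{Organization} Section \ref{sec:bp} introduces the codes, the channel and the decoder. Section \ref{sec:theory} states the guarantees. Section \ref{sec:disc} compares BP with maximum likelihood decoding and says what remains open. The proofs are in Section \ref{sec:proofs}, with two auxiliary lemmas in the appendix.

\paragraph{Notation} We write $x\wedge x'$ and $x\vee x'$ for the minimum and maximum, and $\E[X;\mathcal E]$ for $\E[X\mathbb I_{\mathcal E}]$. The size $|\tau|$ of a tree is its number of nodes. The length of a cycle is its number of edges. Constants may depend on the ensemble and the channel, and $C_g$ may also depend on a parameter $g$.

\section{Belief Propagation for LDPC Codes}\label{sec:bp}

\subsection{The Code Ensemble}
Fix an integer $D$. There are $n$ \emph{variables} and a number of \emph{checks}, with prescribed degrees in $\{2,\dots,D\}$. A vertex of degree $d$ has $d$ ordered sockets. Each side has $m$ sockets in total, so $2n\le m\le Dn$. The Tanner graph $G$ is a uniformly random matching of the variable sockets to the check sockets. Multiple edges are kept, and a double edge is a cycle of length two. An edge $e$ joins the variable $v(e)$ to the check $c(e)$. A word $z\in\{0,1\}^n$ is a codeword if $\sum_{e:c(e)=c}z_{v(e)}$ is even for every check $c$.

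As $n\to\infty$, the fractions of variable sockets and of check sockets that belong to vertices of degree $d$ converge to $\lambda_d$ and $\rho_d$, respectively. Put
\[
\mu=\lambda_2\sum_d(d-1)\rho_d ,
\]
which is $\lambda'(0)\rho'(1)$ in the usual notation.

\subsection{The Channel}
The channel is binary-input, memoryless and output-symmetric. By symmetry we may assume that the zero codeword is sent \cite{RU01}. The log-likelihood ratios $L_v\in(-\infty,\infty]$ are then i.i.d.\ and independent of $G$. We write
\[
w_v=e^{-L_v},\qquad \omega_v=\sqrt{w_v},\qquad b=\E\,\omega_v .
\]
The number $b$ is the Bhattacharyya parameter of the channel.

\subsection{Belief Propagation}
Let $\cV(e)$ be the set of the other edges at $v(e)$, and $\cC(e)$ the set of the other edges at $c(e)$. For likelihood ratios, the usual check rule is the associative and commutative operation $x\boxplus x'=(x+x')/(1+xx')$. BP starts from $x_e^0=w_{v(e)}$ and iterates
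\begin{equation}\label{eq:bp}
\hat x_e^t=\mathop{\boxplus}_{f\in\cC(e)}x_f^t,\qquad
x_e^{t+1}=w_{v(e)}\prod_{f\in\cV(e)}\hat x_f^t,\qquad
X_v^{t+1}=w_v\prod_{e:v(e)=v}\hat x_e^t .
\end{equation}
The output $\hat z_v^t$ is $0$ if $X_v^t<1$, is $1$ if $X_v^t>1$, and is undecided otherwise. There is no clipping, damping or stopping rule. We will use three elementary facts:
\begin{equation}\label{eq:box}
x\boxplus x'\le x+x';\qquad x\boxplus x'\le x\vee1\ \text{ if }x'\le1;\qquad \frac1x\boxplus x'=\frac1{x\boxplus x'}\ \text{ if }x>0 .
\end{equation}

\subsection{Density Evolution}
Consider the random tree in which a variable has $d-1$ check children with probability $\lambda_d$, and a check has $d-1$ variable children with probability $\rho_d$. Let $x^t$ be the message that its root variable sends after $t$ iterations, and put $a_t=\E\sqrt{x^t}$. The error probability predicted by density evolution tends to zero if and only if $a_t\to0$ \cite{MCT}.

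\section{Theoretical Justifications}\label{sec:theory}

\subsection{Loss Function}
For a word $z$, let $\ell(\hat z^t,z)$ be the number of variables with $\hat z^t_v\ne z_v$. An undecided bit counts as an error. Thus $\ell(\hat z^t,0)/n$ is the bit error rate, and $\{\ell(\hat z^t,0)>0\}$ is the block error event.

\subsection{Assumptions}
We assume throughout that
\begin{align}
&a_t\to0\quad\text{and}\quad b\mu<1,\label{eq:A1}\\
&\E w_v^s<\infty\quad\text{for every }s>0 .\label{eq:A2}
\end{align}

Call a cycle of $G$ \emph{pure} if all its variables have degree two, and define its \emph{sum} to be the sum of $L_v$ over its variables. The variables of a pure cycle form a codeword. This codeword is more likely than the transmitted one exactly when the sum is negative. Let $z^*$ be the modulo-two sum of the pure cycles that have at most $\log n$ variables and a negative sum. Let $\mathcal T$ be the event of a \emph{tie}, that is, some pure cycle with at most $\log n$ variables has sum zero.

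\subsection{Theoretical Justifications for BP}

\begin{theorem}\label{thm:main}
Assume (\ref{eq:A1}) and (\ref{eq:A2}). There is $\gamma>1$ with the following property. For every $\epsilon>0$ there is $C$ such that, for all large $n$, with probability at least $1-\epsilon$,
\[
\ell(\hat z^t,0)\le C+Cn\gamma^{-t}\qquad\text{for all }t\ge1 .
\]
\end{theorem}

Since $\ell/n\le1$ and $\epsilon$ is arbitrary, the exchange of limits follows at once.

\begin{corollary}\label{cor:exchange}
Under the same assumptions, $\E\sup_{t\ge t_n}\ell(\hat z^t,0)/n\to0$ for every sequence $t_n\to\infty$. In particular,
\[
\lim_{n\to\infty}\limsup_{t\to\infty}\frac{\E\,\ell(\hat z^t,0)}n=\lim_{t\to\infty}\lim_{n\to\infty}\frac{\E\,\ell(\hat z^t,0)}n=0 .
\]
\end{corollary}

The next theorem identifies the errors that remain.

\begin{theorem}\label{thm:limit}
Under the same assumptions, let $C_0=2/\log\gamma$. Then
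\[
\p\big(\mathcal T^c\cap\{\hat z^t\ne z^*\text{ for some }t\ge C_0\log n\}\big)\to0 .
\]
\end{theorem}

In the absence of a tie, BP therefore reaches its final answer in $O(n\log n)$ arithmetic operations.

\medskip\noindent\textit{Remark 1 (The threshold condition).} Consider a family of channels ordered by degradation, along which $b$ is strictly increasing. Examples are the binary symmetric and the Gaussian channels. Then (\ref{eq:A1}) holds at every noise level strictly below the BP threshold. Indeed, density evolution also converges at a slightly larger noise level. The stability theorem of \cite{RSU} says that convergence forces $b\mu\le1$ there, and so $b\mu<1$ at the original level. We allow $\mu>1$, in which case the degree-two variables form a giant component.

\medskip\noindent\textit{Remark 2 (The moment condition).} Condition (\ref{eq:A2}) holds for every channel with a finite output alphabet and for the Gaussian channel. It is used only to bound the messages during a constant number of initial iterations.

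\section{Discussion}\label{sec:disc}

\subsection{Comparison with Maximum Likelihood Decoding}
Let $S_k$ be a sum of $k$ independent copies of $L_v$, and put $\nu_k=\mu^k\,\p(S_k<0)/(2k)$. Since $\p(S_k\le0)\le b^k$, the sequence $\nu_k$ is summable. That pure cycles produce an error floor is classical \cite{MCT}. The next result shows that for BP they produce the whole floor.

\begin{theorem}\label{thm:ml}
Assume (\ref{eq:A1}) and (\ref{eq:A2}). Assume also that $\lambda_2=0$ or that $\p(S_k=0)=0$ for all $k$. Let $t_n\ge C_0\log n$ be arbitrary. Then $\ell(\hat z^{t_n},0)$ converges in distribution to $\sum_kk\Pi_k$, where the $\Pi_k$ are independent Poisson variables with means $\nu_k$. The block error probabilities of BP and of maximum likelihood decoding both converge to $1-\exp(-\sum_k\nu_k)$.
\end{theorem}

\subsection{What Remains Open}
Our results concern noise levels below the threshold. Korada and Urbanke also expect the limits to commute above it, and we do not prove that. In the presence of a tie, which can occur on the binary symmetric channel, we bound the number of errors but do not locate them. Finally, the constant in Theorem \ref{thm:main} depends on $\epsilon$, and we do not prove that the expected number of errors is bounded.

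\section{Proofs of Main Theorems}\label{sec:proofs}

All three theorems follow from one proposition. Given an integer $g\ge2$, call a cycle \emph{short} if its length is at most $g$. Let $\bar z$ be the indicator of the variables that lie on a short pure cycle with negative sum.

\begin{proposition}\label{prop:main}
There is $\gamma>1$ with the following property. For every $\epsilon>0$ and every sufficiently large $g$, there are $C<\infty$ and $\kappa_1<1$ such that for large $n$ the following holds with probability at least $1-\epsilon$. The short cycles are vertex-disjoint, $\bar z$ has at most $C$ ones, and
\begin{equation}\label{eq:prop}
\ell(\hat z^t,\bar z)\le C(n\gamma^{-t}+\kappa^t)\qquad\text{for all }t\ge1 .
\end{equation}
Here we may always take $\kappa=1$, and we may take $\kappa=\kappa_1$ if no short pure cycle has sum zero.
\end{proposition}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:limit} and \ref{thm:ml}}
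Theorem \ref{thm:main} follows from (\ref{eq:prop}) with $\kappa=1$ and the bound on the number of ones in $\bar z$.

Next we count pure cycles. There are $(\lambda_2+o(1))m$ ordered pairs of distinct sockets on a common variable of degree two. There are $(\sum_d(d-1)\rho_d+o(1))m$ such pairs on a common check. Any $2k$ given edges are present with probability at most $(m-2k)^{-2k}$. Uniformly in $k\le\log n$, the expected number of pure cycles with $k$ variables is therefore at most $(\mu+o(1))^k/(2k)$. The expected number with a nonpositive sum is at most $(b\mu+o(1))^k$.

For $g$ large, then, with probability at least $1-\epsilon$ every such cycle with a nonpositive sum is short. If the conclusion of Proposition \ref{prop:main} also holds, then $z^*=\bar z$. On $\mathcal T^c$ we may take $\kappa=\kappa_1$, and the right side of (\ref{eq:prop}) is less than one for all $t\ge C_0\log n$ once $n$ is large. As $\epsilon$ is arbitrary, Theorem \ref{thm:limit} follows.

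Under the hypotheses of Theorem \ref{thm:ml} we have $\p(\mathcal T)\to0$. By the standard moment computation for the configuration model \cite{Bollobas,MCT}, the numbers of pure cycles with $k=1,2,\dots$ variables converge to independent Poisson variables with means $\mu^k/(2k)$. Cycles of bounded length are disjoint with probability tending to one, and disjoint cycles have independent sums. With the tail bound above, the number of ones in $z^*$ converges in distribution to $\sum_kk\Pi_k$. Theorem \ref{thm:limit} now gives the claims about BP. The maximum likelihood decoder errs whenever a pure cycle has a negative sum, and its block error probability is at most that of BP. So it has the same limit. \qed

\subsection{Proof of Proposition \ref{prop:main}}

Lemma \ref{lem:series} supplies constants $\delta,\alpha\in(0,1)$ and $\gamma>1$ that depend only on the ensemble and the channel. By (\ref{eq:A1}) we can fix $T$ with $a_T\le\alpha/4$. Put
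\[
K=\lceil3\log n/\log\gamma\rceil,\qquad J=n^{1-\xi},
\]
where the constant $\xi\in(0,1/10]$ is chosen in the proof of Part Two. Throughout, $n$ is large.

Let $\Gamma$ be the set of edges whose variable lies on a short cycle. Let $\partial$ be the set of edges $e\notin\Gamma$ such that $c(e)$ is incident to an edge of $\Gamma$. Let $\cH$ be the family of possible edge sets that consist of a short cycle and at most one more edge at one of its variables. Every edge of $\Gamma$ lies in some $H\in\cH$ with $H\subset G$, and $H\subset G$ implies $H\subset\Gamma$.

A graph of bounded size with $i$ vertices and $i'$ edges has $O(n^{i-i'})$ copies in $G$ on average. Hence $\E|\Gamma|\le C_g$ and
\begin{equation}\label{eq:H}
\sum_{H,H'\in\cH}\p(H\cup H'\subset G)\le C_g .
\end{equation}
For the same reason, the following holds with probability $1-O(1/n)$.
\begin{itemize}
\item[(G1)] No connected subgraph with at most $2g+2$ edges contains two cycles.
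\end{itemize}
Under (G1) the short cycles are disjoint. If $f$ lies on a short cycle, then $\cC(f)$ consists of one other edge of that cycle and of edges in $\partial$. For every other $f\in\Gamma$ we have $\cC(f)\subset\partial$.

\paragraph{Recentering at $\bar z$} Assume (G1). For each variable with $\bar z_v=1$, replace $w_v$, $X_v^t$ and the messages on its two edges by their reciprocals. These numbers are positive, by induction on $t$. Each check meets zero or two of the affected edges. By the last fact in (\ref{eq:box}), the new quantities again satisfy (\ref{eq:bp}). We mark them with a bar, and write $y=\sqrt x$ and $\bar y=\sqrt{\bar x}$. Nothing changes on edges outside $\Gamma$. The first fact in (\ref{eq:box}) gives
\begin{equation}\label{eq:mono}
\bar y_e^{t+1}\le\bar\omega_{v(e)}\prod_{f\in\cV(e)}\ \sum_{e'\in\cC(f)}\bar y^t_{e'} ,
\end{equation}
and the same inequality holds without bars.

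There are constants $M$, $\Omega\ge2$ and $\eta\in(0,1/2)$, depending on $g$ and $\epsilon$, such that (G1) and the following statements hold with probability at least $1-\epsilon/2$. We call this event $\cG$.
\begin{itemize}
\item[(G2)] $|\Gamma|\le M$ and $\max_ey_e^T\le n^{0.1}$.
\item[(G3)] $\bar\omega_{v(e)}\le\Omega$ and $\bar y_e^T\le\Omega$ for all $e\in\Gamma$.
\item[(G4)] Every short pure cycle has sum zero or satisfies $\prod_v\bar\omega_v\le1-\eta$.
\end{itemize}
To see this, note that (\ref{eq:mono}) bounds a message at time $T$ by a polynomial of bounded degree in boundedly many of the $\omega_v$, or of the $\bar\omega_v$. By (\ref{eq:A2}),$\max_v\omega_v\le n^{o(1)}$ with probability tending to one, which gives (G2). Given a graph with $|\Gamma|\le M$, statements (G3) and (G4) involve boundedly many of the $L_v$. The product in (G4) equals $e^{-|S|/2}$, where $S$ is the sum of the cycle.

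\paragraph{The majorant} Let $Y\ge1$ and $\kappa\in[1/\gamma,1]$ be parameters, and put $\check y_e=y_e^T\wedge n^{0.1}$. For $t\ge T$ define
\begin{equation}\label{eq:U}
U_e^t=\begin{cases}
Y\kappa^{t-T},&e\in\Gamma,\\
\check y_e,&e\notin\Gamma,\ t=T,\\
\omega_{v(e)}\prod_{f\in\cV(e)}\sum_{e'\in\cC(f)}U_{e'}^{t-1},&e\notin\Gamma,\ t>T .
\end{cases}
\end{equation}
We will show that $\bar y\le U$ and that $U$ is small.

Multiplying out (\ref{eq:U}) writes $U_e^t$ as a sum over rooted trees, which we call \emph{derivations} of $(e,t)$. A derivation has V-nodes and C-nodes, each carrying an edge and a time. Its top node is the V-node $(e,t)$. A V-node $(e,t)$ is a leaf of weight $U_e^t$ if $e\in\Gamma$ or $t=T$. Otherwise it has weight $\omega_{v(e)}$ and one C-child $(f,t-1)$ for each $f\in\cV(e)$. A C-node $(f,t)$ has weight one and a single V-child $(e',t)$, where $e'\in\cC(f)$ can be chosen freely. With $W(\tau)$ the product of the weights of the nodes of $\tau$, we have $U_e^t=\sum_\tau W(\tau)$.

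A \emph{root} $r$ is a check together with an ordered list of one or two of its sockets. There are at most $D^2n$ roots. We identify an edge $e$ with the one-socket root at its check end. Let $\bt$ assign a time at least $T$ to each socket of $r$, and let $|\bt|$ be the largest of these times. A derivation $\tau$ of $(r,\bt)$ consists of one derivation for each socket, starting from the edge at that socket and the assigned time. Weights multiply and sizes add. Define
\[
Z_r(\bt)=\sum_\tau W(\tau)\,\gamma^{|\tau|\wedge K}.
\]
In particular $U_e^t\le Z_e(t)$. For a constant $Q\le J$, our target is the bound $Z_r(\bt)\le\phi_{|\bt|}$, where
\[
\phi_t=J\gamma^{-(t-T)}+Q\kappa^{t-T}.
\]

The proof has four parts.

\medskip\noindent\textbf{Part One: One Iteration.} There are nonnegative random variables $A_r,B_r,R_r$ with the following property. Let $s\ge T$, and suppose that $Z_{r'}(\bt')\le\phi_{|\bt'|}$ for all $(r',\bt')$ with $|\bt'|<s$. Then for all $(r,\bt)$ with $|\bt|=s$,
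\begin{equation}\label{eq:step}
Z_r(\bt)\le\underbrace{\gamma^{-(s-T)}A_r+2\kappa^{s-T}R_r}_{\text{oracle terms}}+\frac{B_r}{J}\,\phi_s .
\end{equation}
None of these variables depends on the times, on $\kappa$ or on $Q$. Only $R_r$ depends on $Y$.

\medskip\noindent\textbf{Part Two: Bounds on the Coefficients.} The following estimates hold.
\begin{itemize}
\item[(a)] $\sum_r\E A_r\le D^2n$ and $\p(\max_rA_r>J/4)\to0$.
\item[(b)] $\sum_r\E B_r\le(\epsilon_g+o(1))J$, where $\epsilon_g\to0$ as $g\to\infty$.
\item[(c)] $\sum_r\E[R_r;|\Gamma|\le M]$ is bounded by a constant depending on $g,M,Y$.
\item[(d)] $\E\sum_{e\in\partial}A_e\le C_g$ and $\E[\sum_{e\in\partial}(B_e+R_e);|\Gamma|\le M]\to0$.
\end{itemize}

\noindent\textbf{Part Three: Short Cycles.} Put $\kappa_1=\gamma^{-1}\vee(1-\eta)^{1/(2g)}$ and $\epsilon_0=1/(4D\Omega^g)$. For every $Y_1$ there is a constant $Y\ge\Omega$ such that the following holds on $\cG$. Let $\kappa=1$, or let $\kappa=\kappa_1$ and assume that no short pure cycle has sum zero. If $t\ge T$ and
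\begin{equation}\label{eq:side}
\bar y_e^s\le Y_1\gamma^{-(s-T)}+\epsilon_0\kappa^{s-T}\qquad\text{for all }e\in\partial\text{ and }T\le s<t,
\end{equation}
then $\bar y_e^t\le Y\kappa^{t-T}$ for all $e\in\Gamma$.

\medskip\noindent\textbf{Part Four: All Iterations.} We deduce the proposition from the first three parts, choosing constants by Markov's inequality in the following order. First take $g$ large enough for (b), which then fixes $M,\Omega,\eta$. Next take $Y_1$ from (d), and $Y$ from Part Three. Finally take $Q$ from (c) and $C_1$ from (a). With probability at least $1-\epsilon$, the event $\cG$ holds together with
\begin{gather*}
\max_rA_r\le J/4,\qquad\sum_rB_r\le J/4,\qquad\sum_rR_r\le Q/8,\qquad\sum_rA_r\le C_1n,\\
\sum_{e\in\partial}A_e\le Y_1,\qquad\sum_{e\in\partial}(B_e+R_e)\le\epsilon_0/2 .
\end{gather*}
The rest of the argument is deterministic.

The right side of (\ref{eq:step}) is at most $\phi_s/2$. By induction on $s$, the bound $Z_r(\bt)\le\phi_{|\bt|}$ and the inequality (\ref{eq:step}) hold at all times. Since $\phi_t/J\le2\kappa^{t-T}$, we obtain
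\begin{align}
U_e^t&\le Y_1\gamma^{-(t-T)}+\epsilon_0\kappa^{t-T}\quad\text{for }e\in\partial,\label{eq:Uside}\\
\sum_eU_e^t&\le(C_1+1)n\gamma^{-(t-T)}+Q\kappa^{t-T}.\label{eq:Usum}
\end{align}

We claim that $\bar y^t\le U^t$ for all $t\ge T$. At time $T$ this follows from (G2) and (G3). Suppose that it holds before time $t$. For $e\notin\Gamma$ it holds at time $t$ by (\ref{eq:mono}). For $e\in\Gamma$ it holds by Part Three, because (\ref{eq:Uside}) gives (\ref{eq:side}).

If $\hat z_v^{t+1}\ne\bar z_v$, then $\bar X_v^{t+1}\ge1$. For any edge $e$ at $v$ we have $(\bar X_v^{t+1})^{1/2}\le\bar y_e^{t+1}\sum_{e'\in\cC(e)}\bar y_{e'}^t$, so one of these two factors is at least one. Hence
\[
\ell(\hat z^{t+1},\bar z)\le\sum_eU_e^{t+1}+D\sum_eU_e^t .
\]
With (\ref{eq:Usum}) this proves (\ref{eq:prop}) for $t>T$. For $t\le T$ it suffices to enlarge $C$. It remains to prove the first three parts.

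\medskip\noindent\textbf{Proof Sketch of Part One.} A derivation may use the same observation many times, so we cannot average its weight directly. We cut a branch as soon as it closes a cycle of $G$, and bound the part that is cut off by the induction hypothesis. This costs a factor of order $J$, while closing a cycle has probability of order $1/n$. One closing edge can cut two branches, one from each side. Roots with two sockets let us bound both branches by a single factor $J$. The weight $\gamma^{|\tau|\wedge K}$ shows that derivations with at least $K$ nodes have total weight $O(n^{-2})$. We can therefore cut those off too, and only $O(K^2)$ nodes remain.

\medskip\noindent\textbf{Proof of Part One.} The \emph{origin} of a node with edge $e$ is $v(e)$ for a V-node and $c(e)$ for a C-node. Given a derivation $\tau$ of $(r,\bt)$, we visit its nodes in breadth-first order, skipping the descendants of nodes that have been declared leaves. We keep a set of \emph{seen} vertices, initially the check of $r$, and a set of \emph{revealed} edges, initially empty. A visited node $(e,t)$ is treated by the first rule that applies.
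\begin{enumerate}
\item A V-node with $e\in\Gamma$ is a \emph{source} leaf.
\item A V-node with $t=T$ is a leaf, to be classified at the end.
\item If $e$ is already revealed, the node is a \emph{return} leaf.
\item A V-node is a leaf called a \emph{hole} if at least $K$ nodes have been visited and its subtree in $\tau$ has at least $K$ nodes.
\item Otherwise $e$ is revealed. If the origin is already seen, the node is a \emph{collision} leaf. If it is not, it becomes seen and the node is \emph{expanded}.
\end{enumerate}
At the end, a node set aside by rule 2 is a return leaf if its edge has been revealed. Otherwise it is a \emph{terminal} leaf.

The \emph{shape} $\sigma$ of $\tau$ is the ordered forest of visited nodes. It records the class of each node and the degree of the origin of each expanded node. For an expanded C-node it also records which of the other sockets leads to its child. It does not record times. We call $\sigma$ \emph{admissible} for $r$ if it is the shape of a derivation of $(r,\bt)$ for some $\bt$. Admissibility depends only on $G$, and an admissible shape determines the edges of its nodes. We need four facts.

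\smallskip\noindent(F1) \textit{We have $|\sigma|\le2DK^2$, and $|\sigma|\ge K$ if there is a hole.} After $K$ visits at most $DK$ nodes are waiting. By rule 4, each of them contributes at most $K$ nodes to $\sigma$.

\smallskip\noindent(F2) \textit{There are at most $|\Gamma|$ source leaves. Each return leaf shares its edge with a collision leaf of the other type, and distinct return leaves have distinct partners.} Each vertex is the origin of at most one expanded node, and the check of $r$ is the origin of none. So an edge is carried by at most one V-node and at most one C-node. The edge of a return leaf was therefore revealed by a node of the other type. The origin of that node is the check of $r$ or the origin of the leaf's parent. The node is not the parent itself, since a child and its parent carry different edges. Hence it was not expanded, and it is a collision leaf.

\smallskip\noindent(F3) \textit{No revealed edge is in $\Gamma$, and $|\sigma|>g$ if there is a collision leaf.} For V-nodes the first claim is rule 1. The edge of a C-node has the same variable as the edge of its parent, which is outside $\Gamma$. A collision closes a cycle of revealed edges, and this cycle cannot be short.

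\smallskip\noindent(F4) \textit{Holes, collision leaves and return leaves have times less than $|\bt|$.} Only the top nodes can have time $|\bt|$, and they are visited first. A top node with time greater than $T$ and edge outside $\Gamma$ is expanded. Indeed, two such nodes cannot have the same origin, because a double edge is a short cycle. A top node with time $T$ can be a return leaf only if some edge is revealed, and then $|\bt|>T$.

\smallskip
For an admissible shape with $j$ collision leaves, $h$ holes and $k$ source leaves, put
\[
F_r(\sigma)=\gamma^{2|\sigma|}\,(2DJ)^j\,(2Jn^{-3})^h\,Y^k\prod_{\text{expanded V-nodes}}\omega_{v(e)}\prod_{\text{terminal leaves}}\check y_e .
\]
Put $F_r(\sigma)=0$ if $\sigma$ is not admissible.

For each terminal leaf, list with multiplicity the vertices of the computation tree of its message $x_e^T$, starting from $v(e)$. We say that the terminal leaves are \emph{fresh} if these lists, taken together, contain no repeated vertex and no seen vertex. Let $A_r$ be the sum of $F_r(\sigma)$ over the shapes whose leaves are all terminal and fresh. Let $R_r$ be the sum over the shapes that have a source leaf, and let $B_r$ be the sum over all remaining shapes.

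Fix $(r,\bt)$ with $|\bt|=s$. We bound the contribution to $Z_r(\bt)$ of the derivations with a given shape $\sigma$. Call a collision leaf, together with its return partner if it has one, a \emph{group}. Let $N_1,\dots,N_j$ count the nodes in the subtrees of $\tau$ attached to the groups. Here we take the subtree at the leaf itself for a V-leaf, and the subtree at its child for a C-leaf. Then
\[
\gamma^{|\tau|\wedge K}\le\gamma^{|\sigma|}\prod_{i=1}^j\gamma^{N_i\wedge K}.
\]
If there is a hole, this holds because $|\sigma|\ge K$. If there is none, it holds because $|\tau|\le|\sigma|+\sum_iN_i$.

We now sum over the subtrees at each group and at each hole, keeping only the restriction that the subtree at a hole has at least $K$ nodes. A group that consists of a V-leaf $(e,t)$, of a C-leaf $(e,t')$, or of both, contributes at most
\[
Z_e(t),\qquad\sum_{e'\in\cC(e)}Z_{e'}(t'),\qquad\text{or}\qquad\sum_{e'\in\cC(e)}Z_{(e,e')}(t,t'),
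\]
respectively. By (F4) the induction hypothesis applies. As $\phi$ is nonincreasing, the contribution is at most $D\phi_t$ for the time $t$ of either member of the group. A hole $(e,t)$ contributes at most $\gamma^{-K}Z_e(t)\le n^{-3}\phi_t$. Using $\phi_t\le2J$ everywhere bounds the contribution of $\sigma$ by $\gamma^{-|\sigma|}F_r(\sigma)$.

To gain decay in time, choose one leaf in the tree whose top node has time $s$. Its time $t$ satisfies $s-|\sigma|\le t\le s$. Since $\kappa\ge1/\gamma$, there are three cases.
\begin{itemize}
\item If the leaf is terminal, then $t=T$ and $1\le\gamma^{|\sigma|}\gamma^{-(s-T)}$.
\item If it is a hole or belongs to a group, we use $\phi_t\le\gamma^{|\sigma|}\phi_s$ in place of $\phi_t\le2J$.
\item If it is a source, its weight is at most $Y\gamma^{|\sigma|}\kappa^{s-T}$.
\end{itemize}
The contribution of $\sigma$ is thus at most $F_r(\sigma)$ times $\gamma^{-(s-T)}$, $\phi_s/J$ or $\kappa^{s-T}$, respectively. Only the first case occurs for the shapes in $A_r$, and only the first two occur for those in $B_r$. Since $\gamma^{-(s-T)}\le\phi_s/J\le2\kappa^{s-T}$, summing over $\sigma$ gives (\ref{eq:step}).

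\medskip\noindent\textbf{Proof of Part Two.} Give each node of a shape a nominal weight. It is $b(\lambda_d+\delta)$ for an expanded V-node of degree $d$, it is $\rho_d+\delta$ for an expanded C-node of degree $d$, and it is $\alpha$ for a leaf. Let $p(\sigma)$ be the product of the nominal weights. Lemma \ref{lem:series} shows that, for each root,
\begin{equation}\label{eq:series}
\sum_\sigma\gamma^{4|\sigma|}p(\sigma)\le1 .
\end{equation}

Let $H$ be empty or a union of at most two members of $\cH$. We claim that, for a shape with $|\sigma|\le2DK^2$ and with $j,h,k$ as above,
\begin{equation}\label{eq:shape}
\E[F_r(\sigma)\mid H\subset G]\le\gamma^{2|\sigma|}p(\sigma)\,\Delta_\sigma^{\,j}\,n^{-h}\,(Y/\alpha)^k,\qquad\Delta_\sigma=\frac{4D^2|\sigma|J}{\alpha^2n}.
\end{equation}
Note that $\Delta_\sigma\to0$ uniformly over these shapes. We also claim two refinements.
\begin{itemize}
\item[(i)] On the event that the terminal leaves are not fresh, the bound gains a factor $n^{-1/2}$.
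\item[(ii)] On the event that a specified expanded C-node has its origin in $H$, it gains a factor $C_g/n$.
\end{itemize}

To prove these claims, trace $\sigma$ from $r$. Reveal the edges of its expanded nodes and collision leaves in breadth-first order. If a socket that we are about to match is already matched or is used by $H$, then $\sigma$ is not admissible, by rule 3 and (F3). Otherwise its partner is uniform among the unmatched sockets on the other side, of which there are $m-O(\log^2n)\ge n$.

The partner lies on an unseen variable of degree $d$ with probability at most $\lambda_d+\delta$. It lies on an unseen check of degree $d$ with probability at most $\rho_d+\delta$. It lies on a seen vertex with probability at most $2D|\sigma|/n$. It lies on a check of $H$ with probability at most $C_g/n$, which gives (ii) because $\rho_d+\delta\ge\delta$.

If $\sigma$ is admissible, the edges of its terminal leaves are neither revealed nor in $H$. We apply Lemma \ref{lem:terminal} to them, treating the edges of $H$ as revealed and its vertices as seen. This gives a factor $\alpha$ for each terminal leaf, and it gives (i). The expanded V-nodes have distinct variables, so each then contributes $\E\omega_v=b$.

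Finally we divide by the nominal weights of the other leaves. By (F2) there are at most $j$ return leaves, so each collision accounts for at most $2DJ\cdot(2D|\sigma|/n)/\alpha^2=\Delta_\sigma$. Each hole accounts for $2Jn^{-3}/\alpha\le1/n$, and each source for $Y/\alpha$. This proves (\ref{eq:shape}).

\smallskip\noindent\textit{1. Bounds on $A_r$.} By (\ref{eq:series}) and (\ref{eq:shape}) with $H=\emptyset$, we have $\E A_r\le1$. For the maximum, write $A_r=A_r'+A_r''$, where $A_r'$ collects the shapes with $|\sigma|\le c_1\log n$.

Given $G$, the factors of $F_r(\sigma)$ in a fresh shape depend on disjoint sets of observations. They have bounded second moments by (\ref{eq:A2}). The number of shapes of a given size grows at most exponentially. For a small enough constant $c_1>0$, Minkowski's inequality therefore gives $\E(A_r')^2\le n^{0.1}$. A union bound shows that $\max_rA_r'\le n^{0.6}$ with probability tending to one.

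By (\ref{eq:series}), $\sum_r\E A_r''\le D^2n\gamma^{-2c_1\log n}$. With $\xi=(c_1\log\gamma)\wedge(1/10)$, this is $o(J)$. Part (a) follows.

\smallskip\noindent\textit{2. Bounds on $B_r$.} A shape counted in $B_r$ has a collision leaf, a hole, or terminal leaves that are not fresh. In the first case $|\sigma|>g$ by (F3). Hence
\begin{equation}\label{eq:B}
\E[B_r\mid H\subset G]\le\frac{4D^2J}{\alpha^2n}\,\sup_{s>g}s\gamma^{-2s}+2n^{-1/2}.
\end{equation}
Take $H=\emptyset$ and sum over the roots. Since $n^{1/2}=o(J)$, this gives (b).

\smallskip\noindent\textit{3. Bounds on $R_r$.} On $\{|\Gamma|\le M\}$, only shapes with $k\le M$ contribute. The edge of the first source leaf lies in some $H'\in\cH$ with $H'\subset G$. So $H'$ contains either the check of $r$ or the origin of the parent of that leaf. For a given $H'$, the first alternative concerns at most $C_g$ roots, and (ii) applies to the second. Therefore
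\[
\sum_r\E[R_r;|\Gamma|\le M]\le(Y/\alpha)^M\sum_{H'\in\cH}\p(H'\subset G)\Big(C_g+D^2n\cdot\frac{C_g}n\Big),
\]
and (c) follows from (\ref{eq:H}).

\smallskip\noindent\textit{4. Bounds on $\partial$.} If $e\in\partial$, then $c(e)$ lies in some $H\in\cH$ with $H\subset G$. The checks of $H$ have at most $C_g$ sockets. Conditionally on $H\subset G$, each of the corresponding roots has $\E A_r\le1$, and $\E B_r=o(1)$ by (\ref{eq:B}). Summing over $H$ with (\ref{eq:H}) gives the claims in (d) about $A_e$ and $B_e$.

Since $e\notin\Gamma$, the top node is not a source. So the first source leaf of a shape counted in $R_e$ has a parent. The origin of that parent lies in some $H'\in\cH$ with $H'\subset G$. Conditioning on $H\cup H'\subset G$ and using (ii) and (\ref{eq:H}), we get
\[
\E\Big[\sum_{e\in\partial}R_e;|\Gamma|\le M\Big]\le C_g(Y/\alpha)^M/n .
\]
This completes the proof of (d).

\medskip\noindent\textbf{Proof of Part Three.} Let $\epsilon_s$ denote the right side of (\ref{eq:side}). Then $\epsilon_s\le(Y_1+1)\kappa^{s-T}$. Choose a constant $T_1\ge T$ with $Y_1\gamma^{-(T_1-T)}\le\epsilon_0$, so that $D\epsilon_s\le1/(2\Omega^g)$ for $s\ge T_1$. The update of an edge in $\Gamma$ uses only edges in $\Gamma\cup\partial$. By (\ref{eq:mono}) and (G3), the values $\bar y_e^s$ with $e\in\Gamma$ and $T\le s\le T_1\wedge t$ are therefore at most a constant $Y_2\ge1$. So we may assume that $t>T_1$.

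Let $e$ lie on a short cycle. Let $f$ be the other edge of the cycle at $v(e)$, and let $e^-$ be the other edge of the cycle at $c(f)$. Iterating $e\mapsto e^-$ goes once around the cycle in at most $g$ steps. Put
\[
q_e=\bar\omega_{v(e)}\,(2\Omega^g)^{-(\deg v(e)-2)} .
\]
For $T_1\le s<t$, the first and second facts in (\ref{eq:box}) give, respectively,
\begin{equation}\label{eq:cycle}
\bar y_e^{s+1}\le q_e\big(\bar y_{e^-}^s+D\epsilon_s\big),\qquad\bar y_e^{s+1}\le q_e\big(\bar y_{e^-}^s\vee1\big).
\end{equation}
Each $q_e$ is at most $\Omega$. Over a full turn, the product of the $q_e$ is at most $1/2$ if the cycle is not pure. If the cycle is pure, the product is at most $1$ because of the recentering. It is at most $1-\eta$ when the sum is nonzero, by (G4).

A product over any number of consecutive steps is thus at most $\Omega^g$. When $\kappa=1$, iterating the second inequality in (\ref{eq:cycle}) gives $\bar y_e^t\le\Omega^gY_2$.

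When $\kappa=\kappa_1$, a product over $u$ steps is at most $\Omega^g(1-\eta)^{\lfloor u/g\rfloor}\le2\Omega^g\kappa^{2u}$. Iterating the first inequality in (\ref{eq:cycle}) gives
\[
\bar y_e^t\le2\Omega^g\Big[Y_2\kappa^{2(t-T_1)}+D(Y_1+1)\sum_{u=1}^{t-T_1}\kappa^{2u}\kappa^{t-u-T}\Big].
\]
In both cases $\bar y_e^t\le Y_3\kappa^{t-T}$ for a constant $Y_3$, and the same bound holds at all earlier times from $T$ on.

For an edge $e\in\Gamma$ that is not on the cycle, (\ref{eq:mono}) bounds $\bar y_e^t$ by $\Omega$ times a product of between $1$ and $D$ factors. Each factor is at most $(Y_3+D(Y_1+1))\kappa^{t-1-T}$. Taking $Y$ large enough for both values of $\kappa$ proves Part Three, and with it Proposition \ref{prop:main}. \qed

\appendix
\section{Statements and Proofs of Auxiliary Lemmas}

\begin{lemma}\label{lem:series}
If $b\mu<1$, there are $\delta,\alpha\in(0,1)$ and $\gamma>1$ such that (\ref{eq:series}) holds. The sum there may run over all abstract shapes with one top node, or over all those with two, whether admissible or not.
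\end{lemma}

\begin{proof}
Put $\zeta=\gamma^4$ and $\rho_*=\sum_{d=2}^D(d-1)(\rho_d+\delta)$. Since $b\mu<1$, we can choose $\delta>0$ and $\gamma>1$ with $\theta=\zeta^2b(\lambda_2+\delta)\rho_*<1$.

Let $V_i$ be the sum of $\zeta^{|\sigma|}p(\sigma)$ over the shapes with one top node and at most $i$ generations of V-nodes, with $V_0=0$. There are five classes of V-leaves and two classes of C-leaves. An expanded C-node of degree $d$ has $d-1$ choices for its child. Hence
\[
V_{i+1}\le\zeta\Big(5\alpha+b\sum_{d=2}^D(\lambda_d+\delta)\big[\zeta(2\alpha+\rho_*V_i)\big]^{d-1}\Big).
\]
If $\alpha\le u\le1$ and $V_i\le u$, then $V_{i+1}\le\theta u+C(\alpha+u^2)$, where $C\ge1$ does not depend on $\alpha$ or $u$. Take $u=(1-\theta)/(2C)$ and $\alpha=u^2$. By induction, $V_i\le u<1$ for all $i$. The sum over shapes with two top nodes is at most $u^2$.
\end{proof}

\begin{lemma}\label{lem:terminal}
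Suppose that at most $\log^3n$ edges have been revealed, and that at most $2\log^3n$ vertices, including the ends of these edges, are seen. Let $e_1,\dots,e_q$, with $q\le\log^3n$, be the edges at distinct unmatched sockets of seen checks. Condition on the revealed edges and on the observations at the seen variables. For large $n$,
\[
\E\prod_{i=1}^q\check y_{e_i}\le\alpha^q,\qquad\E\Big[\prod_{i=1}^q\check y_{e_i};\ \text{not fresh}\Big]\le n^{-1/2}\alpha^q .
\]
\end{lemma}

\begin{proof}
We treat $i=1,\dots,q$ in turn. If the socket of $e_i$ has been matched in the meantime, call $i$ \emph{spoiled}. Otherwise reveal $e_i$ and the computation tree of $x_{e_i}^T$, one edge at a time, marking new vertices as seen. If an edge lands on a seen vertex, stop and call $i$ \emph{failed}. If this never happens, call $i$ \emph{good}. Only the last edge revealed for a failed index can spoil another index. So there are at most as many spoiled indices as failed ones. If no index fails, the leaves are fresh.

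Each index reveals a bounded number of edges. Given the past, it therefore fails with probability at most $n^{-0.99}$. There are finitely many possible computation trees of depth $T$. Given the past, the probability of revealing a particular one is at most its probability under density evolution plus $o(1)$, uniformly. The observations in a good tree are independent of the past. Hence
\[
\E[\check y_{e_i};\ i\text{ good}\mid\text{past}]\le a_T+o(1)\le\alpha/2 .
\]

Assign the factor $\check y_{e_i}$ to a good index, $\alpha/2$ to a spoiled one, and $2n^{0.2}/\alpha$ to a failed one. Since $\check y\le n^{0.1}$, the product of these factors is at least $\prod_i\check y_{e_i}$. Given the past, the factor of an index has expectation at most $\alpha/2$ on the event that it does not fail. It has expectation at most $(\alpha/2)n^{-0.7}$ on the event that it fails. Summing over the possible sets of failed indices bounds the two expectations in the lemma by
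\[
(\alpha/2)^q(1+n^{-0.7})^q\qquad\text{and}\qquad(\alpha/2)^q\big[(1+n^{-0.7})^q-1\big].
\]
Both claims follow because $q\le\log^3n$.
\end{proof}

\end{document}
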